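\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\Ol}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\mathfrak d}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\pf}{\medskip\noindent{\bf Proof}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Projective spaces and quadrics over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
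\maketitle

\begin{abstract}
We classify the regular Fano varieties of dimension $n$ and index at least $n$
over an arbitrary field of positive characteristic. The Kobayashi--Ochiai
characterization of projective space remains true. Their characterization of
quadrics fails in every dimension $n\ge2$, and we find all the exceptions:
they form one explicit family, in characteristic two, of degree $2^n$.
We also carry out the first step of adjunction theory in this setting.
The proofs use unsplit families of rational curves, the Frobenius trace and
foliations.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. Throughout, $X$ is a regular
integral projective $k$-scheme of dimension $n\ge1$ with $H^0(X,\Ol_X)=k$,
$K_X$ is the class of its dualizing sheaf, and $H$ is an ample line bundle.
The main example is the generic fiber of a contraction of a smooth variety.

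One would like to know the pairs $(X,H)$ for which $K_X$ is very negative
compared with $H$. Over an algebraically closed field there is a complete answer.
In characteristic zero it is due to Kobayashi and Ochiai \cite{KO}, Fujita
\cite{Fu} and Ionescu \cite{Io}, and in positive characteristic to Kachi and
Koll\'ar.

\medskip\noindent
{\bf Theorem} (see \cite{KK}).
{\it ($k=\bar k$, $n\ge3$). If $K_X+(n-1)H$ is not nef, then $(X,H)$ is a
projective space, a quadric or a scroll over a curve, with $H=\Ol(1)$.}
\medskip

For other characterizations of $\PP^n$ over such fields see
\cite{Mu,Zh,FJLR,FS}.

This theorem does not describe the fibers of a contraction in characteristic $p$.
If $k$ is imperfect, $\bar X:=X\otimes_k\bar k$ can be non-normal and even
non-reduced, as happens for the wild conic bundles of \cite{MSa}. The general
result available in this situation is the following.

\medskip\noindent
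{\bf Theorem} (see \cite{Ta}, \cite{PW} and \cite{JW}).
{\it Let $Y$ be the normalization of $\bar X_{\rm red}$. The pull back of $K_X$
to $Y$ is linearly equivalent to $K_Y+(p-1)C$ for an effective divisor $C$,
which is nonzero if $\bar X$ is not normal.}
\medskip

Here we obtain the classification over every field. The expected statement
turns out to be false, because of the following varieties.

Let $p=2$ and let $Q=T_{\PP^n}(-1)=\Ol^{n+1}/\Ol(-1)$ on $\PP^n_k$. A vector
$a=(a_0,\dots,a_n)\in k^{n+1}$ gives a section of the Frobenius pull back
$F^*Q=\Ol^{n+1}/\Ol(-2)$. We define $X_a$ to be the inverse image of this
section under the squaring map from the total space of $Q$ to that of $F^*Q$.
Over the chart with coordinates $u_i=x_i/x_0$ its equations are
\begin{equation}\label{chart}
w_i^2=a_i+a_0u_i^2,\qquad i=1,\dots,n.
\end{equation}
Let $H_a$ be the pull back of $\Ol_{\PP^n}(1)$. Recall that $a_0,\dots,a_n$ are
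{\it $2$-independent} if $da_0,\dots,da_n$ are linearly independent in
$\Omega_{k/\mathbf F_2}$.

\begin{proposition}\label{ex}
The scheme $X_a$ is regular if and only if $a_0,\dots,a_n$ are $2$-independent.
Moreover
$$H^0(X_a,\Ol)=k,\qquad \Pic X_a=\Z H_a,\qquad K_{X_a}=-nH_a,\qquad H_a^n=2^n.$$
In particular $X_a$ is not a quadric if $n\ge2$.
\end{proposition}

Our main result says that nothing else can happen.

\begin{theorem}\label{main}
{\rm i)} If $K_X+nH$ is not nef, then $(X,H)\simeq(\PP^n_k,\Ol(1))$.

\noindent{\rm ii)} If $n\ge2$ and $K_X+nH$ is numerically trivial, then one of
the following holds:
\begin{itemize}
\item[\rm a)] $X$ is a quadric hypersurface in $\PP^{n+1}_k$ and $H=\Ol(1)$;
\item[\rm b)] $p=2$ and $(X,H)\simeq(X_a,H_a)$ for some $2$-independent
$a_0,\dots,a_n\in k$.
\end{itemize}
\end{theorem}

The theorem of \cite{KK} then takes the following form.

\begin{theorem}\label{adj}
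Let $n\ge3$ and assume that $K_X+(n-1)H$ is not nef. Then either $(X,H)$ is one
of the pairs in Theorem \ref{main}, or $(X,H)\simeq(\PP(\mathcal E),\Ol(1))$ for
a vector bundle $\mathcal E$ of rank $n$ on a regular curve.
\end{theorem}

The plan of the proof is as follows. As in \cite{KK} we study the rational curves
of degree one through a general point. They bound a Seshadri constant on $Y$, and
we use this bound to produce sections of $H$ with the Frobenius trace, following
the method of \cite{MSc,Mu,Zh}. This shows that $Y$ is a projective space or a
quadric. When $\bar X$ is not normal we recover $X$ as a quotient of $\PP^n$ by a
foliation. That foliation and its relation with the canonical class come from
\cite{PW,JW}; the new step is to determine it completely.

The last section contains applications to fibrations and to ample vector bundles.

\section{Proofs}

For families of rational curves we use the language of \cite{Ko}. We write
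$\equiv$ for numerical equivalence and keep the same letter for a line bundle and
its pull backs.

\pf\ (of Proposition \ref{ex}).
By (\ref{chart}), $X_a\to\PP^n$ is finite and flat of degree $2^n$. Since $X_a$ is
the zero scheme of a regular section of $F^*Q$ on the total space of $Q$, adjunction gives
$K_{X_a}=(-n-1-1+2)H_a=-nH_a$.

Let $k'$ be an extension containing $b_i=\sqrt{a_i}$. Translation by the section
$b$ of $Q$ identifies $X_a\otimes k'$ with $X_0\otimes k'$, whose structure sheaf
is $\bigoplus_{i=0}^n\Lambda^iQ^\vee=\bigoplus_i\Omega^i_{\PP^n}(i)$. For $i\ge1$
we have $H^0(\Omega^i(i))=H^1(\Omega^i(i))=0$. Hence $H^0(X_a,\Ol)=k$, and both maps
\begin{equation}\label{pic}
\Pic X_a\longrightarrow\Pic(X_a\otimes k')\longrightarrow\Pic\PP^n_{k'}
\end{equation}
are injective. Thus $\Pic X_a=\Z H_a$.

For a local ring $(R,\m,\kappa)$ of $\A^{2n}_k$ the map
$\m/\m^2\to\Omega_{R/\mathbf F_2}\otimes\kappa$ is injective. So $X_a$ is regular
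at a point of the chart (\ref{chart}) exactly when the $n$ forms
$\theta_i=da_i+u_i^2da_0$ are independent there. This holds everywhere if the
$da_i$ are independent. Conversely, let $\sum c_ida_i=0$ be a nontrivial relation.
Take a point lying over the hypersurface $\sum c_ix_i^2=0$; by symmetry we may
assume $x_0\neq0$ there. At this point $c_0=\sum_{i\ge1}c_iu_i^2$, so
$\sum_{i\ge1}c_i\theta_i=0$ is a nontrivial relation.
\done

To prove the theorems we may assume that $k$ is finitely generated over $\Fp$.
Indeed $(X,H)$ is defined over such a subfield, and the hypotheses, including
regularity, descend to it. The conclusions then go back up to $k$: the $a_i$ stay
$2$-independent by Proposition \ref{ex}, and the base of a scroll stays regular
because $X$ is smooth over it.

Let $k^s$ be the separable closure of $k$. Then $X\otimes k^s$ is regular and
connected, and $Y$ is its normalization in a purely inseparable extension of the
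function field. So $Y\to X\otimes k^s$ is a homeomorphism. In particular $Y$ is
irreducible, and it is $\Q$-factorial, since each of its prime divisors is the
support of the pull back of a Cartier divisor.

We first show that Mori's estimates hold on $\bar X$, even if it is nowhere
reduced.

\begin{lemma}\label{mori}
{\rm i)} For every nonconstant $f:\PP^1\to\bar X$ we have
$$\dim_{[f]}\Hom(\PP^1,\bar X)\ge n-\deg f^*K_X.$$
{\rm ii)} Let $A$ be ample and $t>0$. If $K_X+tA$ is not nef, there is a rational
curve $\ell\subset\bar X$ with $tA\cdot\ell<-K_X\cdot\ell\le n+1$.
\end{lemma}

\pf.
Write $X$ as the generic fiber of a flat projective morphism $\X\to S$ of smooth
$\Fp$-varieties, with $S$ affine. After extending scalars to $\bar k$, the scheme
$\bar X$ is the fiber over a closed point of $S$, and $K_\X$ restricts to $K_X$.
The scheme $\Hom(\PP^1,\X)$ has dimension at least $n+\dim S-\deg f^*K_X$ at $[f]$
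\cite[II.1.2]{Ko}. Every complete curve of $\X$ lies in a fiber, and asking that
this fiber be $\bar X$ imposes at most $\dim S$ conditions. This proves i).

For ii) we use the theorem of Miyaoka and Mori \cite[Theorem 3.6]{De}: if a
projective variety $Z$ is smooth along a curve $C$ with $K_Z\cdot C<0$, and $M$
is ample, then every point of $C$ lies on a rational curve $\Gamma$ with
$$M\cdot\Gamma\le2\dim Z\,\frac{M\cdot C}{-K_Z\cdot C}.$$
This remains true for $C,\Gamma\subset\bar X$ and $M$ ample on $X$, with
$\dim\X$ in place of $\dim Z$. To see it, shrink $S$, embed $\X$ in $\PP^N\times S$
by a multiple of $M$, and let $Z$ be the closure in $\PP^N\times\bar S$, with
$\bar S$ projective. Adding to $M$ a large multiple of an ample class of $\bar S$
leaves the bound unchanged and forces $\Gamma$ to lie in a fiber.

Let $\tau>t$ be the least number such that $K_X+\tau A$ is nef, and let
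$0<\epsilon<\tau-t$. Choose a rational $\tau'\in(\tau,\tau+\epsilon)$ and a curve
$C$ with $(K_X+(\tau-\epsilon)A)\cdot C<0$. For the ample class $M=K_X+\tau'A$ we
obtain a rational curve $\Gamma$ with $M\cdot\Gamma\le4\epsilon\dim\X/t$. Then
$$(K_X+tA)\cdot\Gamma\le4\epsilon\dim\X/t-(\tau-t),$$
which is negative for small $\epsilon$.

Among the rational curves on which $K_X+tA$ is negative choose $\ell$ of least
$A$-degree. If $-K_X\cdot\ell\ge n+2$, then by i) its normalization map moves in a
family of dimension at least two with two distinct image points fixed. By bend and
break \cite[Proposition 3.2]{De}, $\ell$ is then numerically a sum of at least two
rational curves. One of them contradicts the choice of $\ell$.
\done

\begin{lemma}\label{family}
Let $n\ge2$ and let $\ell\subset\bar X$ be a rational curve which is not
numerically a sum of two or more rational curves. Assume that
$r:=-K_X\cdot\ell\ge n$. Then $Y$ is covered by an irreducible unsplit family $V$
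of rational curves, with $\dim V\ge2n-3$, whose members push forward to the class
of $\ell$. Moreover either $\rho(Y)=1$, or $r=n$ and there is a surjective morphism
from $Y$ to a smooth curve which contracts the members of $V$.
\end{lemma}

\pf.
Take a component of $\Hom(\PP^1,\bar X)$ through $\ell$ of dimension at least
$n+r$. By bend and break, its map $f\mapsto(f(0),f(\infty))$ has fibers of
dimension at most one outside the diagonal. So the image has dimension at least
$n+r-1\ge2n-1$. It follows that the curves dominate $\bar X$, and that those
through a general point sweep out a set of dimension at least $r-1$. After
normalizing the parameter space, this dominant family lifts to $Y$. It lies in a
component $V$ of ${\rm RatCurves}^n(Y)$ of dimension at least $n+r-3$, which is
proper by the assumption on $\ell$.

By \cite[IV.4.16]{Ko} there is a proper morphism $Y^0\to T^0$, defined on a dense
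open set, whose fibers are the classes of points connected by chains of members
of $V$. Here $\dim T^0\le n+1-r$. If $T^0$ is a point, then $\rho(Y)=1$ by
\cite[IV.3.13.3]{Ko}. Otherwise $r=n$ and $T^0$ is a curve. The rational map from
the normal variety $Y$ to the smooth complete model of $T^0$ is a morphism, since
a point of indeterminacy would lie in the closure of a general fiber.
\done

Next we need a numerical form of the theorem of Tanaka \cite{Ta} quoted in the
introduction; we include its short proof. For a polarized projective scheme
$(Z,H)$ of dimension $n$ define $\beta(Z)$ by
$$\chi(Z,mH)=H^n\Big(\frac{m^n}{n!}+\frac{\beta(Z)}2\,\frac{m^{n-1}}{(n-1)!}\Big)
+O(m^{n-2}).$$
This number is unchanged by extension of scalars, and also if $Z$ is regarded over
a subfield of finite index. If $Z$ is normal, Riemann--Roch gives
$\beta(Z)=-K_Z\cdot H^{n-1}/H^n$. Since $\chi(Z,mH)-H^n\binom{m+n}{n}$ takes integer
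values,
\begin{equation}\label{parity}
H^n\,(\beta(Z)-n-1)\in2\Z .
\end{equation}

\begin{lemma}\label{beta}
Let $(Z,H)$ be a normal polarized variety over $k=H^0(Z,\Ol_Z)$. Let $k'$ be a
finite purely inseparable extension of $k$, or $k'=\bar k$, and let $Z'$ be the
normalization of $(Z\otimes k')_{\rm red}$. Then $\beta(Z')\ge\beta(Z)$, with
equality if and only if $Z\otimes k'$ is normal.
\end{lemma}

\pf.
For a large enough finite purely inseparable $k'$ the variety $Z'$ is geometrically
normal, so it suffices to treat the finite case. We use induction on $[k':k]$.
Let $l\subset k'$ have degree $p$ over $k$. As $k$ is algebraically closed in $k(Z)$,
the scheme $Z\otimes l$ is integral, and it satisfies $S_2$. If it is normal we
replace $Z$ by it.

Otherwise $Z\otimes k'$ is not normal either. Let $Z_1$ be the normalization of
$Z\otimes l$. By Serre's criterion $\Ol_{Z_1}/\Ol_{Z\otimes l}$ has support of
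dimension $n-1$, so $\beta(Z_1)>\beta(Z)$. Put $l_1=H^0(Z_1,\Ol)\supset l$. The
induction hypothesis for $Z_1$ and the extension $l_1k'/l_1$ gives
$\beta(Z')\ge\beta(Z_1)$.
\done

The following proposition identifies $Y$. It makes no assumption on the
singularities beyond normality and $\Q$-factoriality.

\begin{proposition}\label{Y}
Let $Y$ be a normal $\Q$-factorial projective variety of dimension $n\ge2$ over
$\bar k$, with $\rho(Y)=1$, and let $H$ be an ample line bundle with
$-K_Y\equiv bH$, $b\ge n$. Assume that $Y$ is covered by an irreducible unsplit
family $V$ of rational curves of $H$-degree one, with $\dim V\ge2n-3$. Then either
$b=n+1$ and $Y=\PP^n$, or $b=n$ and $Y$ is a quadric. In both cases $H=\Ol(1)$.
\end{proposition}

\pf.
Let $\pi:U\to V$ be the universal $\PP^1$-bundle, $e:U\to Y$ the evaluation, and
$d=H^n$. We call the fibers of $\pi$ lines. By bend and break only finitely many
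lines pass through two distinct points of $Y$.

\smallskip\noindent
{\it Step 1. If $x\in Y$ is general, the scheme $e^{-1}(x)$ meets every line in
length at most one.} This is of the same nature as \cite[Theorem 3.3]{Ke}; in
degree one there is a direct argument.

Let $\Sigma$ be the closed subset of ${\rm Hilb}^2(U/V)$ formed by the subschemes
$\Gamma$ that $e$ maps to a reduced point, and let $g:\Sigma\to Y$ be the morphism
giving this point. Suppose that $g$ is surjective, and let $\Sigma_0$ be a component
of dimension at least $n$. Then all the fibers of $e:\Sigma_0\times_VU\to Y$ have
positive dimension at each of their points.

If $\Gamma\in\Sigma_0$ lies on the line $L$, restriction
$H^0(L,H)\to H^0(\Gamma,H)$ is an isomorphism. So the one dimensional subspace
$H|_{g(\Gamma)}\subset H^0(\Gamma,H)$ defines a section on $L$ up to scalars.
Choose $u\in L$ where this section does not vanish and such that
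$e(u)\ne g(\Gamma)$. Let $T$ be the normalization of a complete curve through
$(\Gamma,u)$ in the fiber over $e(u)$. On the pulled back $\PP^1$-bundle over $T$
we have a subscheme $\Gamma_T$ of degree two and a section $u_T$ contracted by $e$.
They give a map
$$g^*H\longrightarrow\pi_*(H|_{\Gamma_T})\simeq\pi_*H\longrightarrow
H|_{u_T}\simeq\Ol_T ,$$
which is nonzero by the choice of $u$. As $H$ is ample, $g$ is constant on $T$.
Hence all the lines over $T$ pass through $e(u)$ and $g(\Gamma)$. There are finitely
many such lines, and each carries finitely many pairs with these two images. This
is absurd, so any $x\notin g(\Sigma)$ will do.

\smallskip\noindent
{\it Step 2.} Fix a smooth point $x$ as in Step 1, and let $\tilde Y\to Y$ be its
blow up, with exceptional divisor $E$. {\it We claim that $H-E$ is nef, and that there
is a prime divisor $D\subset Y$, of multiplicity $\mu\ge1$ at $x$, whose strict
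transform satisfies $\tilde D\equiv\mu(\frac1dH-E)$.}

Let $W$ be the normalization of an $(n-2)$-dimensional subvariety of $e^{-1}(x)$.
Let $U_W\to W$ be the pulled back $\PP^1$-bundle, with its section $\sigma$ over $x$.
The map $U_W\to Y$ is generically finite, so its image is a prime divisor $D$.
By Step 1 the inverse image of $x$ in $U_W$ is finite over $W$ with fibers of length
one, hence equals $\sigma$ as a scheme. Therefore the map lifts to
$U_W\to\tilde D$, and $E$ pulls back to $\sigma$.

The pull back of $H-E$ has degree zero on the lines, so it comes from $W$. It is nef
on $\sigma$, because $(H-E)|_E=\Ol(1)$. Thus $H-E$ is nef on $\tilde D$ and
$(H-E)^{n-1}\cdot\tilde D=0$. If $D\equiv\alpha H$, the last equality reads
$\alpha d=\mu$, which gives the class of $\tilde D$. Finally
$H-E\equiv\frac1\mu\tilde D+(1-\frac1d)H$ is nonnegative on the curves not contained
in $\tilde D$.

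\smallskip\noindent
{\it Step 3. Let $m,j\ge0$ be integers and $s$ a rational number with}
\begin{equation}\label{cond}
0\le s<j+1,\qquad s\Big(1-\frac1d\Big)>n+j-m-b.
\end{equation}
{\it Then $mH$ has a section of multiplicity exactly $j$ at $x$. If $s<1$, every
nonzero form of degree $j$ is the leading form at $x$ of a section of $mH$.}

The $\Q$-divisor
$$\Theta=mH-K_Y-(n+j)E-\frac s\mu\tilde D\equiv
\Big(m+b-\frac sd\Big)H-(n+j-s)E$$
is ample, by Step 2 and (\ref{cond}). Let $q$ be a large power of $p$ and put
$$G=K_Y+q(mH-K_Y),\qquad N=q(n+j)-n,\qquad h=\lfloor qs/\mu\rfloor .$$
On $\tilde Y$ we have $G-NE-h\tilde D=K_{\tilde Y}+\lceil q\Theta\rceil+E$. Up to
multiples of a fixed ample Cartier multiple of $\Theta$, the divisors
$\lceil q\Theta\rceil$ take finitely many values. So Serre vanishing gives
$H^1(\tilde Y,K_{\tilde Y}+\lceil q\Theta\rceil)=0$ for large $q$, and every section
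of $\Ol_E(N-h\mu)$ lifts to $G-NE-h\tilde D$. Let $\varphi$ be the leading form of
an equation of $D$ at $x$. We have shown that $\varphi^h\psi$ is the leading form of
a section of $\Ol_Y(G)$, for every nonzero form $\psi$ of degree $N-h\mu$.

The trace of the $q$-th power Frobenius maps $H^0(Y,G)$ to $H^0(Y,mH)$; it is
defined on the smooth locus and extends by normality. In local coordinates
$z_1,\dots,z_n$ at $x$, with $\mathbf 1=(1,\dots,1)$, it is given by
$$\Tr(c\,z^{qv+(q-1)\mathbf 1})=c^{1/q}z^v,$$
and it kills all other monomials. It sends forms of degree $N$ to forms of degree
$j$, and terms of higher degree into $\m_x^{j+1}$.

Let $z^w$ be a monomial occurring in $\varphi^h$. Since $|w|\le qs<q(j+1)$, there is
a $v$ with $|v|=j$ and $v_i\ge\lfloor w_i/q\rfloor$ for all $i$. For
$\psi=z^{qv+(q-1)\mathbf 1-w}$ the coefficient of $z^v$ in $\Tr(\varphi^h\psi)$ is
nonzero. This proves the first assertion. If $s<1$, then
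$\psi_0=z^{(q-1)\mathbf 1-w}$ is a monomial and $\Tr(\varphi^h\psi_0)$ is a nonzero
constant. Taking $\psi=\psi_0f^q$ we obtain any form $f$ of degree $j$, up to this
constant.

\smallskip\noindent
{\it Step 4.} No section of $\Ol_Y$ has multiplicity one at $x$. So (\ref{cond}) has
no solution for $m=0$, $j=1$; that is,
$$n+1-b\ge2-2/d .$$
As $b\ge n$, either $d=2$ and $b=n$, or $d=1$ and $b\le n+1$. In the second case
$b=n+1$ by (\ref{parity}).

Now apply Step 3 with $m=1$. If $d=1$ take $(j,s)=(0,0),(1,0)$. If $d=2$ take
$(j,s)=(0,0),(1,\frac12),(2,\frac52)$. We obtain $n+d$ independent sections of $H$
which generate the $1$-jets at $x$. They define a generically finite rational map
onto a nondegenerate variety $Y'\subset\PP^{n+d-1}$, necessarily of degree at least $d$.

On the closure of the graph write $H=M+B$, where $M$ is the pull back of
$\Ol_{Y'}(1)$ and $B$ is the effective Cartier divisor defined by the base ideal.
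Then
$$0\ge H^n-M^n=\sum_{i=0}^{n-1}B\cdot H^i\cdot M^{n-1-i},$$
and every term is nonnegative. Since $H+M$ is ample on the graph, $B=0$. So $Y\to Y'$
is a finite birational morphism and $\deg Y'=d$. The projective space and the integral
quadrics over $\bar k$ are normal, hence $Y\simeq Y'$.
\done

We shall also use the following classical fact (compare \cite{KO}).

\begin{lemma}\label{one}
Let $(Z,H)$ be a polarized Cohen--Macaulay scheme of pure dimension $m$ over an
algebraically closed field. If $H^m=1$ and $h^0(H)\ge m+1$, then
$(Z,H)\simeq(\PP^m,\Ol(1))$.
\end{lemma}

\pf.
The scheme $Z$ is irreducible and generically reduced, hence integral. We may
assume $m>0$. By induction the divisor of a nonzero section is $\PP^{m-1}$, and
counting dimensions we see that all its linear forms extend to $Z$. So $|H|$ defines
a finite birational morphism onto $\PP^m$.
\done

\pf\ (of Theorem \ref{main}, part i).
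It is enough to show that $(\bar X,H)$ is $(\PP^n,\Ol(1))$, because the isomorphism
is then given by $|H|$, which is defined over $k$. If $n=1$, then $\deg K_X=-2$ and
$\deg H=1$, so $h^0(H)\ge2$ and Lemma \ref{one} applies.

Let $n\ge2$. Lemma \ref{mori} gives a rational curve with $H\cdot\ell=1$ and
$-K_X\cdot\ell=n+1$. By Lemma \ref{family}, $\rho(Y)=1$, so $\beta(X)=n+1$. Then
$\beta(Y)\ge n+1$ by Lemma \ref{beta}, and Proposition \ref{Y} gives $Y=\PP^n$ and
$\beta(Y)=\beta(X)$. By Lemma \ref{beta} again, $\bar X=Y$.
\done

\pf\ (of Theorem \ref{main}, part ii, and of Theorem \ref{adj}).
In both statements Lemma \ref{mori}, with $t=n-1$, gives a rational curve with
$H\cdot\ell=1$ and $-K_X\cdot\ell\in\{n,n+1\}$. By part i) we may assume
$-K_X\cdot\ell=n$. We go through the two cases of Lemma \ref{family}.

\smallskip\noindent
{\it The case of a fibration over a curve.} Compose the fibration with a finite map
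to $\PP^1$. A suitable $p$-power of the resulting rational function lies in the
function field of the normal scheme $X\otimes k^s$, and it defines a morphism there.
Let $f:X\otimes k^s\to T$ be its Stein factorization; $T$ is a regular curve and
$f$ is flat.

The generic fiber of $f$ is regular of dimension $n-1$. Geometrically it contains
a member of $V$, on which $K_X+(n-1)H$ is negative. By part i) it is $\PP^{n-1}$.
Semicontinuity and Lemma \ref{one} show that every geometric fiber is
$(\PP^{n-1},\Ol(1))$. Thus $X\otimes k^s=\PP(\mathcal E)$ with $\mathcal E=f_*H$ ample,
and $K_X+nH=f^*(K_T+\det\mathcal E)$.

If $K_T+\det\mathcal E$ has positive degree, then $f$ is given by a multiple of
$K_X+nH$. So it is defined over $k$, and we have the scroll of Theorem \ref{adj}.
Otherwise $T$ is a conic and $\deg\mathcal E\le2$. Geometrically $T$ is a smooth conic
or a double line, so ampleness gives $\deg\mathcal E\ge n$, respectively
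$\deg\mathcal E\ge2n$. Hence $n=2$, $T$ is smooth, and $X$ is a smooth quadric surface.

\smallskip\noindent
{\it The case $\rho(Y)=1$.} Now $K_X\equiv-nH$, so $\beta(Y)\ge\beta(X)=n$ and
Proposition \ref{Y} applies. If $Y$ is a quadric, then $\bar X=Y$ by Lemma \ref{beta},
and $|H|$ embeds $X$ as a quadric. The remainder of the proof treats the case
$(Y,H)=(\PP^n,\Ol(1))$, in which $\bar X$ is not normal.

\smallskip\noindent
{\it Step 1. $X$ is the quotient of a projective space by a foliation.}
Let $k_1=k^{1/p}$, a finite extension of degree $p^m$, say. A Noetherian local
$k$-algebra which is regular after tensoring with $k_1$ is geometrically regular
\cite[Theorem 28.7]{Mat}. Since $\bar X$ is Cohen--Macaulay and not normal, this
criterion, applied in codimension at most one, shows that $X\otimes k_1$ is not normal.

Let $P$ be the normalization of $(X\otimes k_1)_{\rm red}$. Its function field is
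$L=k(X)k_1$, and $L^p\subset k(X)$. It follows that $H^0(P,\Ol_P)=k_1$. Lemma \ref{beta}
gives $n<\beta(P)\le\beta(Y)=n+1$. By the projection formula, $\beta(P)$ is the degree
of the pull back of the Weil divisor $-K_P$ to $Y=\PP^n$, so it is an integer. Hence
$\beta(P)=n+1$, the variety $P$ is geometrically normal, and
$(P,H)=(\PP^n_{k_1},\Ol(1))$.

The map $P\to X$ is a finite morphism of regular schemes with
$\Ol_P^p\subset\Ol_X$. By \cite{KN}, $\Ol_P$ has locally a $p$-basis over $\Ol_X$.
So $\Omega_{P/X}$ is locally free of rank $c$, where $p^c=[L:k(X)]$. Its dual $\F$ is a
{\it subbundle} of $T_{P/k}$, closed under brackets and $p$-th powers, and its field of
invariants is $k(X)$. The canonical bundle formula for such quotients,
$\omega_{P/X}=(\det\F)^{p-1}$ (see \cite{Ek,PW}), becomes $\Ol(-1)=(\det\F)^{p-1}$.
Therefore
$$p=2,\qquad\det\F=\Ol(-1),\qquad (H^n)_X=2^{m-c}.$$

\smallskip\noindent
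{\it Step 2. The possible foliations.}
Let $\dd=\Der_k(k_1)$, a $k_1$-vector space of dimension $m$. Restricting derivations
to $k_1$ gives a map $\F\to\dd\otimes\Ol_P$, injective because $L=k(X)k_1$. Its top
exterior power $\Ol(-1)\to\Lambda^c\dd\otimes\Ol_P$ is a nonzero linear map
$$\Phi:k_1^{n+1}\longrightarrow\Lambda^c\dd$$
whose values are decomposable. Let $s$ be the rank of $\Phi$ and let $\Pi\subset P$
be the linear subspace of codimension $s$ where it vanishes. The image of $\Phi$ is a
linear space $\PP^{s-1}$ in the Grassmannian of $c$-planes of $\dd$. As is well known,
the $c$-planes of such a linear space either all contain a fixed $(c-1)$-plane, or
all lie in a fixed $(c+1)$-plane. In either case their union is a vector subspace
$\dd'\subset\dd$.

We claim that $\dd'=\dd$. Let $\xi_i$ be a basis of $\dd'$ and let $\delta$ be a local
section of $\F$ with $\delta|_{k_1}=\s\sum f_i\xi_i$. Then
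$$\delta^2|_{k_1}=\sum_i\delta(f_i)\xi_i+\sum_if_i^2\xi_i^2
+\sum_{i<j}f_if_j[\xi_i,\xi_j],$$
and this is a section of $\dd'\otimes\Ol_P$ because $\delta^2\in\F$. Every
$\xi\in\dd'$ is the value of some $\delta|_{k_1}$ at a rational point outside $\Pi$.
Evaluating the formula there gives $\xi^2$ modulo $\dd'$, so $\xi^2\in\dd'$. Thus $\dd'$
is closed under squares, and hence under brackets. By Jacobson's correspondence
\cite{Ja}, $\dd'=\Der_{k'}(k_1)$ for an intermediate field $k'$. This field is killed
by $\F$, so it lies in $k(X)$ and equals $k$. The claim follows.

If $s=1$, the claim gives $c=m$ and $(H^n)_X=1$, against (\ref{parity}). So $s\ge2$.
Then $\F$ is a subbundle of $\dd\otimes\Ol_P$ outside codimension two and, being
reflexive, it is saturated there. We are left with two possibilities, in which the
$x_i$ are $s$ independent linear forms:
\begin{itemize}
\item[1)] $\F$ is the kernel of a map $\dd\otimes\Ol_P\to\Ol(1)$ with components
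$(x_0,\dots,x_{s-1},0,\dots,0)$, and $s\ge3$;
\item[2)] $\F=(\g\otimes\Ol_P)\oplus\Ol(-1)$, where
$\dd=\g\oplus\langle\xi_0,\dots,\xi_{s-1}\rangle$ and $\Ol(-1)$ is embedded by
$\sum x_i\xi_i$.
\end{itemize}
(A kernel as in 1) with $s=2$ is of the form 2).)

\smallskip\noindent
{\it Step 3. In case {\rm 1)}, $X$ is a quadric.}
The first syzygy of a complete intersection ideal of codimension at least three is not
locally free. Hence $\Pi$ is empty and $\F$ is a subbundle of $\dd\otimes\Ol_P$.
Dually, $\Omega_{k_1/k}\otimes\Ol_P\to\Omega_{P/X}$ is onto. So the finite radicial
map $P\to X_1:=X\otimes k_1$ is unramified, and therefore a closed immersion.

Since $c=m-1$, the scheme $X_1$ has multiplicity two along $P$, and it has no embedded
points. Thus the ideal $\I$ of $P$ equals its own annihilator. Duality on the Gorenstein
scheme $X_1$ gives
$$\I=\mathcal Hom(\Ol_P,\Ol_{X_1})=\omega_P\otimes\omega_{X_1}^{-1}=\Ol_P(-1).$$
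From the sequence $0\to\Ol_P\to H\to\Ol_P(1)\to0$ we see that $H$ has $n+2$ sections
on $X_1$. Of these, $n+1$ embed $P$ and the last one generates $\I\otimes H$. So $|H|$
embeds $X_1$, and hence $X$, as a hypersurface of degree two in $\PP^{n+1}$.

\smallskip\noindent
{\it Step 4. In case {\rm 2)}, $X=X_a$.}
The space $\g=H^0(P,\F)$ is closed under brackets and squares. So
$\g=\Der_{k_0}(k_1)$ for an intermediate field with $[k_0:k]=2^s$. Choose a $2$-basis
$b_0,\dots,b_{s-1}$ of $k_0/k$. After a linear change of the $\xi_i$ and of the $x_i$ we
may assume that $\xi_i(b_j)$ is the Kronecker symbol.

Let $\partial\in H^0(P,\F(1))$ be the generator of the summand $\Ol(-1)$. Put
$\delta=\partial/x_0$ and $u_i=x_i/x_0$, so that $\delta(b_i)=u_i$. A rational section
of $\F$ which kills $b_0$ kills all the $b_i$. This applies to $\delta^2$, and to
$[\eta,\delta]$ for $\eta\in H^0(P,\F)$. We obtain $\delta(u_i)=\eta(u_i)=0$. Therefore
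\begin{equation}\label{inv}
u_i\in k(X),\qquad w_i:=b_i+b_0u_i\in k(X).
\end{equation}

Suppose that $\Pi$ is not empty. On an affine chart $\{y\ne0\}$ meeting $\Pi$, consider
the regular derivation $\theta=\partial/y$ and the functions $z_i=x_i/y$. By (\ref{inv})
we have $z_j\theta(z_i)=z_i\theta(z_j)$. As $s\ge2$, it follows that $z_i$ divides
$\theta(z_i)$. Also $\theta(k_1)\subset(z_0,\dots,z_{s-1})$. So along $\Pi$ the section
$\partial$ of $T_{P/k}(1)$ takes values in $T_{\Pi/k_1}(1)$. The top Chern class of the
latter bundle is nonzero (if $\Pi$ is a point, the bundle is zero). Hence $\partial$
vanishes somewhere, which is impossible since $\F$ is a subbundle of $T_{P/k}$.

Thus $s=n+1$ and the $x_i$ are coordinates on $P$. The elements $a_i=b_i^2$ of $k$ are
$2$-independent. The section $(b_0,\dots,b_n)$ of $Q$ defines a finite surjective
morphism $P\to X_a$, which identifies $k(X_a)$ with
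$$L_0=k(u_1,\dots,u_n,w_1,\dots,w_n)\subset k(X).$$
Now $L_0(b_0)=k_0(u_1,\dots,u_n)$ and $[k_1:k_0]=2^{c-1}$. So $[L:L_0]\le2^c$, and
$L_0=k(X)$. Both $X$ and $X_a$ are normal and homeomorphic to $P$, so both have structure
sheaf $\Ol_P\cap L_0$. Hence $X\simeq X_a$, and $H\simeq H_a$ by (\ref{pic}).
\done

\section{Comments and remarks}

Applying Theorem \ref{main} to a generic fiber we get the following statement on varieties
over an algebraically closed field.

\begin{corollary}\label{fib}
Let $f:\X\to S$ be a projective morphism of varieties over an algebraically closed field
of characteristic $p$, with $\X$ smooth, $f_*\Ol_\X=\Ol_S$ and $n=\dim\X-\dim S\ge2$.
Let $H$ be an $f$-ample line bundle such that $K_\X+rH$ is numerically trivial on the
generic fiber.

\noindent{\rm i)} If $r>n$, then $f$ is a $\PP^n$-bundle over a dense open set.

\noindent{\rm ii)} If $r=n$ and $p\ne2$, then the general fiber is a smooth quadric.

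\noindent{\rm iii)} If $r=n$, $p=2$ and $\dim S\le n$, then the general fiber is a quadric.
\end{corollary}

\pf.
For $p\ne2$ a regular quadric is smooth, as one sees by diagonalizing its equation.
For $p=2$ the function field of $S$ contains at most $\dim S$ elements which are
$2$-independent. In both cases Theorem \ref{main} ii) b) cannot occur.
\done

The bound in iii) is sharp. Let $a$ vary in $S=\A^{n+1}$. The total space of the family
$\{X_a\}$ is smooth, because in the chart (\ref{chart}) it is an affine space with
coordinates $u_i$, $w_i$ and $a_0$. Every closed fiber is a $\PP^n$ of multiplicity $2^n$.

\smallskip
The two cases at the end of the proof correspond to the globally generated bundles
$\Ol(1)$ and $T_{\PP^n}(-1)$, both of first Chern class one. The construction of $X_a$,
performed with the first bundle in place of the second, gives the quadrics
$w^2=\sum a_ix_i^2$. The two bundles agree only for $n=1$. For $n=2$, $X_a$ is a regular
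del Pezzo surface with $K^2=16$.

\smallskip
Over an algebraically closed field, Andreatta \cite{An} deduced from \cite{KK} an adjunction
theorem for ample vector bundles, known over the complex numbers by \cite{YZ}. In rank at
least $n$ his argument can now be run over any field.

\begin{proposition}
Let $n\ge2$ and let $\mathcal E$ be an ample vector bundle of rank at least $n$ on $X$.
If $K_X+\det\mathcal E$ is not nef, then $X\simeq\PP^n_k$ and
$\mathcal E\simeq\Ol(1)^{\oplus n}$.
\end{proposition}

\pf.
We may assume $k$ finitely generated. Lemma \ref{mori} gives a rational curve with
$$n\le{\rm rank}\,\mathcal E\le\det\mathcal E\cdot\ell<-K_X\cdot\ell\le n+1 .$$
So the rank is $n$ and $\ell$ has the least possible degree for $\det\mathcal E$.
By Lemma \ref{family}, $\rho(Y)=1$. The line bundle $H=-(K_X+\det\mathcal E)$ has degree
one on $\ell$, hence is ample, and Theorem \ref{main} i) gives $X\simeq\PP^n_k$.
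Then $\mathcal E(-1)$ is trivial on every geometric line, so it is trivial.
\done

Our argument does not classify the varieties of index $n-1$. There the lines through a
point need not sweep out a divisor, and already in dimension two there are regular examples
with $H^1(X,\Ol_X)\ne0$ (see \cite{Mad}).

\begin{thebibliography}{99}
\small

\bibitem{An} M. Andreatta, Characterization theorems for the projective space and vector
bundle adjunction, Manuscripta Math. 110 (2003).

\bibitem{De} O. Debarre, {\it Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem{Ek} T. Ekedahl, Foliations and inseparable morphisms, Proc. Sympos. Pure Math. 46,
part 2 (1987).

\bibitem{FJLR} O. Fujino, E. Jovinelly, B. Lehmann, E. Riedl, A characterization of
projective space via lengths of extremal rays, arXiv:2602.22192.

\bibitem{FS} O. Fujino, H. Sato, Characteristic-free characterizations of projective space
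for smooth toric varieties, arXiv:2609.03282.

\bibitem{Fu} T. Fujita, On polarized manifolds whose adjoint bundles are not semipositive,
Adv. Stud. Pure Math. 10 (1987).

\bibitem{Io} P. Ionescu, Generalized adjunction and applications, Math. Proc. Cambridge
Philos. Soc. 99 (1986).

\bibitem{Ja} N. Jacobson, Galois theory of purely inseparable fields of exponent one,
Amer. J. Math. 66 (1944).

\bibitem{JW} L. Ji, J. Waldron, Structure of geometrically non-reduced varieties,
Trans. Amer. Math. Soc. 374 (2021).

\bibitem{KK} Y. Kachi, J. Koll\'ar, Characterizations of $\PP^n$ in arbitrary
characteristic, Asian J. Math. 4 (2000).

\bibitem{Ke} S. Kebekus, Families of singular rational curves, J. Algebraic Geom. 11 (2002).

\bibitem{KN} T. Kimura, H. Niitsuma, On Kunz's conjecture, J. Math. Soc. Japan 34 (1982).

\bibitem{KO} S. Kobayashi, T. Ochiai, Characterizations of complex projective spaces and
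hyperquadrics, J. Math. Kyoto Univ. 13 (1973).

\bibitem{Ko} J. Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Mad} Z. Maddock, Regular del Pezzo surfaces with irregularity, J. Algebraic
Geom. 25 (2016).

\bibitem{Mat} H. Matsumura, {\it Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{MSa} S. Mori, N. Saito, Fano threefolds with wild conic bundle structures,
Proc. Japan Acad. Ser. A 79 (2003).

\bibitem{Mu} T. Murayama, Frobenius--Seshadri constants and characterizations of projective
space, Math. Res. Lett. 25 (2018).

\bibitem{MSc} M. Musta\c t\u a, K. Schwede, A Frobenius variant of Seshadri constants,
Math. Ann. 358 (2014).

\bibitem{PW} Zs. Patakfalvi, J. Waldron, Singularities of general fibers and the LMMP,
Amer. J. Math. 144 (2022).

\bibitem{Ta} H. Tanaka, Behavior of canonical divisors under purely inseparable base
changes, J. Reine Angew. Math. 744 (2018).

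\bibitem{YZ} Y.-G. Ye, Q. Zhang, On ample vector bundles whose adjunction bundles are not
numerically effective, Duke Math. J. 60 (1990).

\bibitem{Zh} Z. Zhuang, Fano varieties with large Seshadri constants in positive
characteristic, arXiv preprint, 2017.

\end{thebibliography}

\end{document}
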